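# Lepton Flavor Violation in Vector Boson Fusion at LHC: One-Loop Amplitudes and an Upper Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** The chirality-conserving one-loop amplitudes for $VV'\to l_i^-l_j^+$ are derived in the aligned type-III two Higgs doublet model. They include the box diagrams, cover all electroweak bosons and helicities at leading power in $m_W$, and are exact in $s/M^2$, where $M$ is the heavy Higgs mass. The mass-independent signal reported earlier for this process cancels. The cross sections fall as $M^{-8}$ for transverse and $M^{-4}$ for longitudinal bosons, up to logarithms. An upper bound valid below and above the scalar threshold is proved. In the effective vector boson approximation, and with the limits on $\tau\to l\gamma$, it allows fewer than two events per flavor channel with left-handed leptons in 3000 fb$^{-1}$, for any $M\ge500$ GeV.

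## I. Introduction

Charged lepton flavor violation (LFV) is unobservably small in the Standard Model, so its detection would establish new physics. Radiative decays give the limits ${\rm Br}_{\mu\to e\gamma}<1.5\times10^{-13}$ [1], ${\rm Br}_{\tau\to e\gamma}<3.3\times10^{-8}$ and ${\rm Br}_{\tau\to\mu\gamma}<4.2\times10^{-8}$ [2]. Collider searches test the same couplings at high energy; see Ref. [3] for a review.

Asai, Fujimoto, Kaneta, Kurihara and Tsuno [4] proposed the loop-induced process $W^+W^-\to l_il_j$ as an LHC probe of the type-III two Higgs doublet model (THDM). They reported an $e\mu$ cross section of 0.226 fb, unchanged between $M=0.5$ and 5 TeV, and a reach that does not degrade with $M$. Their calculation inserts loop vertices into tree diagrams and omits the boxes. A later study of LFV in vector boson fusion treats resonant Higgs production [5].

Related loops are known in other settings. The LFV $Z$ vertex has been computed in the THDM [6], and $\gamma\gamma\to l_il_j$ has been computed with a neutral Higgs boson or superpartners in the loop [7]. It is also classical that flavor-changing kinetic terms are unobservable [8] and that heavy fields decouple [9]. No novelty is claimed for these facts.

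In this paper, the result of Ref. [4] is replaced by a finite and gauge-invariant one. To the author's knowledge, the amplitudes (13)–(16) for general electroweak bosons, the bound (21) and the LHC limits (24) and (26) are new.

Section II defines the model, and sec. III evaluates the diagrams. The amplitudes and their bound are given in sec. IV and applied to LHC in sec. V. Section VI discusses their scope.

## II. Model

In the Higgs basis, the doublet $\Phi$ without a vacuum expectation value couples as
$$-\mathcal L\supset\rho_{ik}\,\bar L_i\Phi\,e_{Rk}+{\rm h.c.},\tag{1}$$
with an arbitrary matrix $\rho$. As in Ref. [4], the decoupling regime is considered. The light Higgs boson is aligned, and $H$, $A$, $H^\pm$ have a common mass $M$, up to $O(m_W^2)$ splittings in $M^2$. Lepton masses are neglected.

The amplitudes studied here have both leptons in the same chiral field $\psi$. The loop contains a scalar and a massless fermion $\chi$:

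| $\psi$ | scalar | $\chi$ | flavor factor $X$ |
|---|---|---|---|
| $L$ | $\Phi$ | $e_R$ | $X^L=\rho\rho^\dagger$ |
| $e_R$ | $\Phi^*$ | $L$ | $X^R=\rho^\dagger\rho$ |

Every such amplitude is proportional to $\mathcal X=X_{ij}/16\pi^2$. Neutral Higgs exchange in the $s$ channel flips chirality and does not interfere with them. It is the resonant signal of Ref. [5] and is not treated here.

In Ref. [4] the scalars couple $\tau_R$ to the lepton doublets, with $|\rho_{i\tau}|=\sqrt2m_\tau\kappa_{i3}/(v\cos^2\beta)$ for $i=e,\mu$ and $|\rho_{\tau\tau}|\simeq\sqrt2m_\tau\tan\beta/v$. The benchmark $\tan\beta=40$, $\kappa_{13}=\kappa_{23}=0.1$ gives
$$|X^L_{e\mu}|=2.67,\qquad |X^L_{e\tau}|=|X^L_{\mu\tau}|=0.667.\tag{2}$$
For $e\mu$ the $s$-channel exchange is negligible, so that channel allows a direct comparison.

## III. Set up

Bosons 1 and 2 have incoming momenta $k_1,k_2$. The lepton line runs from $p$ to $p'=p+k_1+k_2$, where $-p$ is the antilepton momentum. Define $q=p+k_1$ and
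$$s=(k_1+k_2)^2,\qquad t=q^2,\qquad u=(p+k_2)^2 .$$
The abbreviations $\hat p=\gamma\cdot p$, $\langle\Gamma\rangle=\bar u_{p'}\Gamma u_p$ and $\bar w=1-w$ are used. The prescription $s\to s+i0$ is understood, and the factor $\mathcal X$ is omitted in this section.

Let $a_n$ and $b_n$ be the generators of boson $n$, including the gauge coupling, on the scalar and on $\chi$. The generator on $\psi$ is then $a_n+b_n$. The symbol $c[O]$ denotes the matrix element of $O$ between the two Yukawa vertices.

Feynman parameters of scalar and fermion propagators are $x_n$ and $y_n$, numbered from the $p$ vertex. Their sums obey $x+y=1$, and $dF$ is the measure on the simplex.

### A. The mass-independent term

With $\Delta$ the ultraviolet pole, the self-energy is $c[1]\,\hat q\,[Z+\Sigma(t)]$, where
$$Z=\tfrac12\Big(\Delta-\ln\frac{M^2}{\mu^2}\Big)+\tfrac14,\qquad \Sigma(t)=-\int_0^1dx\,x\ln\Big(1-\frac{\bar xt}{M^2}\Big).\tag{3}$$
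At zero momentum, the vertices with a boson on the scalar and on the fermion have coefficients
$$\int_0^1dx\,x\Big(\Delta-\ln\frac{xM^2}{\mu^2}\Big)=Z,\qquad\int_0^1dx\,\bar x\Big(\Delta-\ln\frac{xM^2}{\mu^2}-1\Big)=Z .$$
These terms therefore combine into $Zc[1]\,\bar\psi_ii\hat D\psi_j$, which a rescaling of $\psi$ removes [8]. In a $t$-channel diagram, the two vertices give $2Z$, the internal propagator gives $-Z$, and the two external legs together give $-Z$. The sum is zero.

All other chirality-conserving terms have dimension at least six and are $O(M^{-2}\ln M)$ at fixed momenta. This argument holds for massive and off-shell bosons, so it covers the full process $qq\to l_il_jqq$ of Ref. [4]. **Its chirality-conserving cross section is $O(M^{-4}\ln^2M)$ and has no plateau.**

Reference [4] finds a dependence on $\mu$ and sets $\mu=M$. That choice leaves $Z=1/4$ in the $\overline{\rm MS}$ scheme, and any uncancelled multiple of it produces a plateau. The reported dependence on neutrino mixing must also cancel, because the sum over massless internal neutrinos gives $UU^\dagger=1$.

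From now on $Z$ is subtracted, and terms suppressed by $m_W/\sqrt s$ or $m_W/M$ are dropped.

### B. Diagrams for transverse bosons

There are three boxes, together with their images under $1\leftrightarrow2$. They have both bosons on the scalar ($S$), both on the fermion ($F$), or boson 1 on the scalar and boson 2 on the fermion ($C$). Their gauge factors are $c[a_2a_1]$, $c[b_2b_1]$ and $c[a_1b_2]$. With $K$ the initial scalar momentum, the numerators are
$$\begin{aligned}
S:&\quad 4(\epsilon_1\!\cdot\! K)\,\epsilon_2\!\cdot\!(K+k_1)\,\langle\hat p-\hat K\rangle,\\
F:&\quad \langle(\hat p'-\hat K)\hat\epsilon_2(\hat q-\hat K)\hat\epsilon_1(\hat p-\hat K)\rangle,\\
C:&\quad 2(\epsilon_1\!\cdot\! K)\,\langle(\hat p'-\hat k_1-\hat K)\hat\epsilon_2(\hat p-\hat K)\rangle .
\end{aligned}\tag{4}$$
The shifts $K\to K+R$ and the resulting denominators are
$$\begin{aligned}
R_S&=yp-x_2k_1-x_3(k_1+k_2),&D_S&=xM^2-yx_2t-x_1x_3s,\\
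R_F&=y_1p+y_2q+y_3p',&D_F&=xM^2-xy_2t-y_1y_3s,\\
R_C&=yp-x_2k_1+y_2k_2,&D_C&=xM^2-x_2y_1t-x_1y_2u .
\end{aligned}\tag{5}$$
Loop integration replaces $1$ by $\int dF/D^2$ and $K^\mu K^\nu$ by $-g^{\mu\nu}\int dF/(2D)$.

The reducible diagrams follow from the Ward identity. Next to an on-shell lepton, the vertex for an on-shell boson must have the form
$$[A\hat\epsilon+2B(\epsilon\cdot p)\hat k]u_p,\qquad A+tB=c[a+b]\,\Sigma(t),\tag{6}$$
and similarly at the outgoing leg.

Boson helicities are labelled $+$ when their sign equals that of the outgoing lepton. The formulas then hold for either chirality.

### C. Opposite helicities

Choose $\epsilon_1=\epsilon_2=\epsilon$. For $(+-)$ take $\epsilon^\mu\propto\langle k_2|\gamma^\mu|k_1]$ and set $\eta=1$. For $(-+)$ interchange $k_1,k_2$ in $\epsilon$ and set $\eta=0$. Since $\epsilon^2=\epsilon\cdot k_n=0$, the seagull and triple-gauge diagrams vanish. With $E=2\epsilon\cdot p$ and $\bar u_{p'}=\langle p'|$, $u_p=|p]$, the Fierz identity gives
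$$E\langle\hat k_1\rangle=(t+\eta s)\langle\hat\epsilon\rangle,\qquad\langle\hat k_2\hat\epsilon\hat k_1\rangle=-\eta s\langle\hat\epsilon\rangle,\qquad\langle\hat k_1\hat\epsilon\hat k_2\rangle=-\bar\eta s\langle\hat\epsilon\rangle .$$
In units of $E\langle\hat\epsilon\rangle$, the boxes become
$$\begin{aligned}
B_S&=\int dF\Big[\frac{2y}{D_S}+\frac{(t+\eta s)y^2x_2}{D_S^2}\Big],\\
B_F&=\int dF\Big[\frac{x}{D_F}+\frac{sx(\eta yy_2+y_1y_3)}{D_F^2}\Big],\\
B_C&=\int dF\Big[\frac{y}{D_C}-\frac{sy(\eta x_2y_1+\bar\eta x_1y_2)}{D_C^2}\Big].
\end{aligned}\tag{7}$$
For $\eta=1$ this unit has modulus $2|t|\sqrt{tu}/s$.

By Eq. (6), each $t$-channel vertex correction gives $-\Sigma(t)/t$, while the self-energy gives $+\Sigma(t)/t$. The reducible diagrams therefore sum to
$$-c[(a_2+b_2)(a_1+b_1)]\,\frac{\Sigma(t)}t+(1\leftrightarrow2,\ t\leftrightarrow u).\tag{8}$$

These terms can be absorbed into the boxes. With all integrals over $[0,1]$,
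$$\frac{\Sigma(t)}t=\int\frac{\bar yy\,dy\,dw}{M^2-ywt}=\frac12\int\frac{\bar w^2dw}{M^2-wt}=\int\frac{y^2\bar w\,dy\,dw}{M^2-ywt}.$$
The three forms are the boundary terms of the following total derivatives.

For $S$, put $x_n=xw_n$, eliminate $w_1$, and integrate $\sum_{n=2,3}\partial_{w_n}(xw_n/D_S)$ with weight $xy$:
$$\frac{\Sigma(t)}t=\int dF\Big[\frac{2y}{D_S}+\frac{ty^2x_2-syx_3(x-2x_1)}{D_S^2}\Big].\tag{9}$$

For $F$, integrate $\partial_{y_1}(xy_1/D_F)$ at fixed $x$ and $y_2$:
$$\frac{\Sigma(t)}t=\int dF\Big[\frac x{D_F}+\frac{sxy_1(y_3-y_1)}{D_F^2}\Big].\tag{10}$$

For $C$, put $x_2=x\xi$, $y_1=y\zeta$ and $d=D_C/x=M^2-y(\xi\zeta t+\bar\xi\bar\zeta u)$. Integrate $\partial_\zeta[(\zeta-\xi)/d]$ with weight $y^2$ and symmetrize in $\xi\leftrightarrow\zeta$:
$$\frac{\Sigma(t)}t+\frac{\Sigma(u)}u=\int dy\,d\xi\,d\zeta\;y^2\Big[\frac1d+\frac{sy(\xi-\zeta)^2}{2d^2}\Big].\tag{11}$$

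When Eqs. (9)–(11) are subtracted from Eq. (7), all terms with a single power of the denominator cancel. What remains is proportional to $s$. The boxes thus cancel the entire $1/M^2$ term of the reducible diagrams and cannot be omitted.

### D. Equal helicities

For $(++)$ choose $\epsilon_n^\mu\propto\langle p'|\gamma^\mu|k_n]$. Then $\bar u_{p'}\hat\epsilon_n=0$ and $\epsilon_n\cdot p'=\epsilon_1\cdot\epsilon_2=0$. The seagull vanishes, and so do the $t$- and $u$-channel diagrams, by Eq. (6). The triple-gauge current is a combination of $\epsilon_1$ and $\epsilon_2$, so it also gives zero.

In Eq. (4), anticommute each $\hat\epsilon_n$ to the left. The $K^\mu K^\nu$ terms vanish, and the numerators of $S$, $F$, $C$ become
$$-\mathcal Nx_1x_2(y+x_3),\qquad \mathcal Ny_1y_2(x+y_3),\qquad \mathcal Nx_1y_1(x_2+y_2).\tag{12}$$
Here $\mathcal N=4(\epsilon_1\cdot p)(\epsilon_2\cdot p)\langle\hat k_1\rangle$ has modulus $2s\sqrt{tu}$ and is odd under $1\leftrightarrow2$.

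For $(--)$ take $p$ as the reference momentum and replace $\epsilon_n\cdot p$ by $\epsilon_n\cdot p'$ in $\mathcal N$. The same steps give the $S$ and $F$ integrals again, while the $C$ numerator becomes $-\mathcal Nx_2y_2(x_1+y_1)$.

## IV. Result

### A. Helicity amplitudes

Up to overall phases, the transverse amplitudes are
$$\begin{aligned}
\mathcal M_{+-}=2\mathcal X|t|\sqrt{tu}\,\big\{&c[a_2a_1]S_1(t)+c[a_1a_2]S_0(u)+c[b_2b_1]F_1(t)\\&+c[b_1b_2]F_0(u)+c[a_1b_2+a_2b_1]\,C(t,u)\big\},\end{aligned}\tag{13}$$
$$\mathcal M_{++}=2\mathcal Xs\sqrt{tu}\,\big\{c[a_2a_1]\tilde S(t)+c[b_2b_1]\tilde F(t)+c[a_1b_2]\tilde C(t,u)-(1\leftrightarrow2,\ t\leftrightarrow u)\big\}.\tag{14}$$
The amplitude $\mathcal M_{-+}$ is Eq. (13) with $1\leftrightarrow2$ and $t\leftrightarrow u$. The amplitude $\mathcal M_{--}$ is Eq. (14) with $c[a_1b_2]\leftrightarrow c[a_2b_1]$.

After symmetrizing in $x_1\leftrightarrow x_3$ and $y_1\leftrightarrow y_3$, the loop functions are
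$$\begin{aligned}
S_\eta&=\int dF\,\frac{\eta y^2x_2+\frac12yx_2(x_1+x_3)+\frac12y(x_1-x_3)^2}{D_S^2},&\tilde S&=-\int dF\,\frac{x_1x_2(y+x_3)}{D_S^2},\\
F_\eta&=\int dF\,\frac{x(y_1+\eta y_2)^2}{D_F^2},&\tilde F&=-\frac1s\int_0^1\frac{w\bar w\,dw}{M^2-wt},\\
C&=-\int dy\,d\xi\,d\zeta\,\frac{y^3\zeta^2}{d^2},&\tilde C&=\int dy\,d\xi\,d\zeta\,\frac{y^2\bar\xi\zeta(\bar y\xi+y\bar\zeta)}{d^2}.
\end{aligned}\tag{15}$$
At fixed $y_1,y_2$, the denominator $D_F$ is linear in $x$, so one integral is elementary. This gives the stated $\tilde F$, and also
$$F_\eta=\int_{y_1+y_2<1}dy_1dy_2\,\frac{(y_1+\eta y_2)^2}{(M^2-y_2t)^2}\,I\Big(\frac{y_1s}{M^2-y_2t}\Big),$$
where
$$J(r)=\frac{i\pi-\ln r}{1+r},\qquad I(r)=[rJ(r)]'=\frac{i\pi-\ln r-1-r}{(1+r)^2}.$$

The gauge factors in the THDM are as follows, with boson 1 the $W^+$.

- For $W^+W^-\to l_L\bar l_L$, only $c[a_2a_1]=g^2/2$ is nonzero.
- For $W^+W^-\to l_R\bar l_R$, the $aa$ and $bb$ factors equal $g^2/2$ and the mixed ones equal $-g^2/2$.
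- For neutral bosons they are products of charges. These are the charges of $(\Phi^0,e_R)$ for $l_L$, and the products are summed over $(\Phi^{0*},l_L)$ and $(\Phi^-,\nu_L)$ for $l_R$.

In every case $c[b_1b_2]=c[b_2b_1]$, so the $1/M^2$ term of $\tilde F$ cancels in Eq. (14).

Longitudinal bosons are replaced by Goldstone bosons [10]. A single Goldstone boson cannot attach at leading power. The triangle with a quartic scalar vertex is proportional to $\langle x_1\hat p+x_2\hat p'\rangle=0$. Only $G^+G^-$ annihilation through $W^3$ and $B$ survives.

The subtracted vertex for this annihilation is $\gamma^\mu(c[a]f_S+c[b]f_F)$, with the standard triangle integrals (cf. Ref. [6])
$$f_S=-\int dF\ln\Big(1-\frac{x_1x_2s}{xM^2}\Big),$$
$$f_F=\int dF\Big[\frac{y_1y_2s}{xM^2-y_1y_2s}-\ln\Big(1-\frac{y_1y_2s}{xM^2}\Big)\Big]=\frac s{M^2}\int_0^1d\lambda\,\lambda^2J\Big(\frac{\lambda s}{M^2}\Big).$$
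The last form follows by integrating at fixed $y_1=\lambda$ and then by parts. The longitudinal amplitude is
$$\mathcal M_{00}=\frac{2\mathcal X\sqrt{tu}}s\,\mathcal K,\qquad\mathcal K_L=\frac{g'^2-g^2}4f_S-\frac{g'^2}2f_F,\qquad\mathcal K_R=-\frac{g'^2}2(f_S+f_F).\tag{16}$$

For $s\ll M^2$, put $\Lambda=\ln(M^2/s)+i\pi$. Then
$$M^4(S_1,S_0,\tilde S,C,\tilde C)\to\Big(\frac1{48},\frac1{144},-\frac1{180},-\frac1{12},\frac1{36}\Big),$$
$$M^4F_1\to\frac{\Lambda+\frac14}4,\qquad M^4F_0\to\frac{\Lambda-\frac5{12}}{12},\qquad f_S\to\frac s{18M^2},\qquad f_F\to\frac{s(\Lambda+\frac13)}{3M^2}.\tag{17}$$
Up to logarithms, the cross sections therefore scale as $s^3/M^8$ for transverse bosons and $s/M^4$ for longitudinal bosons.

Unitarity provides an independent check. For one flavor and an abelian boson, the tree cross section for $\psi V\to\chi\Phi$ at squared energy $t'=M^2/r$ is
$$\sigma=\frac X{16\pi t'}\int_r^1\frac{dw}{\bar w}\Big(b-\frac{a\bar w}w\Big)^2\big[r^2+(w-r)^2\big].$$
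The forward dispersion integral $(2t^2/\pi)\int dt'\sigma/t'^2$ equals
$$\frac{2\mathcal Xt^2}{M^4}\Big[\frac{a^2}{36}-\frac{ab}6+\frac{b^2}3\ln\frac1\delta\Big].$$
Here $\delta$ is a collinear cutoff on $\bar w$, and the $b^2$ term is given to logarithmic accuracy. All three coefficients agree with Eqs. (13) and (17).

### B. A bound at all energies

LHC can reach the threshold $s=4M^2$, so the expansion (17) is not sufficient. The following estimates hold for all $s>0$ and $t,u<0$. They use the weighted arithmetic-geometric mean inequality
$$(P+Q)^{-2}\le\frac{3\sqrt3}{16}P^{-3/2}Q^{-1/2}.\tag{18}$$

*Scalar boxes.* Let $S[N]=\int dF\,N/D_S^2$, where $N$ is one of the cubic terms in Eq. (15). Make the integrand projective by replacing $M^2$ with $M^2U$ and dividing by $U^3$, where $U=x+y$. One may then fix $x_1+x_3=1$ instead of $U=1$ [11]. With $x_1=\zeta$, $y=rw$ and $x_2=r\bar w$, one has $U=1+r$ and
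$$D_S=M^2-\zeta\bar\zeta s+M^2(1+\bar w)r+\bar w(M^2+w|t|)r^2-i0 .$$

Its imaginary part is negative for $-\pi/2<\arg r<0$, and the integrand including the measure falls as $r^{-3}$. The contour can therefore be rotated to $\arg r=-\pi/3$. On this ray, $|D_S|$ is at least $\sqrt3/2$ times its $r$-dependent terms evaluated at $|r|$. Also $|U|\ge(\sqrt3/2)(1+|r|)$ and $|N(r)|\le N(|r|)$.

Return to the simplex with $y=\lambda w$, $x_2=\lambda\bar w$, $x_1=\bar\lambda\zeta$, and apply Eq. (18):
$$|S[N]|\le\Big(\frac43\Big)^{5/2}\!\int\frac{\lambda\bar\lambda N\,d\lambda\,dw\,d\zeta}{[M^2\lambda(\bar\lambda+\bar w)+|t|\lambda^2w\bar w]^2}\le\frac{2}{3M^3\sqrt{|t|}}\int\frac{\bar\lambda N\,d\lambda\,dw\,d\zeta}{\lambda^{3/2}(\bar\lambda+\bar w)^{3/2}\sqrt{w\bar w}}.\tag{19}$$

If $N$ contains $x_2$, use $(\bar\lambda+\bar w)^3\ge\frac{27}4\bar\lambda^2\bar w$. Otherwise use $\bar\lambda+\bar w\ge\bar\lambda$. The integrals are then beta functions. With $\nu=4/(9\sqrt3)$:

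| $N$ | $y^2x_2$ | $\frac12yx_2(x_1+x_3)$ | $\frac12y(x_1-x_3)^2$ | $x_1x_2(y+x_3)$ |
|---|---|---|---|---|
| bound on $M^3\sqrt{-t}\,\lvert S[N]\rvert$ | $4\nu/25$ | $4\nu/45$ | $\pi^2/48$ | $4\nu/9$ |

*Fermion boxes.* First, $\sqrt r\,|I(r)|\le1.14$ for all $r>0$.

- For $r\le1$, one has $r({\rm Im}\,I)^2\le27\pi^2/256$. Also $\sqrt r\,|{\rm Re}\,I|\le1/2$, since $\sqrt r/(1+r)\le1/2$ and $\sqrt r(-\ln r-1)\le2e^{-3/2}$.
- For $r\ge1$, the corresponding bounds are $\pi^2/16$ and $(1+e^{-1})/2$.

The remaining integral $\int dy_1dy_2\,y_1^{-1/2}(y_1+\eta y_2)^2$ equals $4/7$ for $\eta=1$ and $4/35$ for $\eta=0$. For $\tilde F(t)-\tilde F(u)$, use $(M^2-wt)(M^2-wu)\ge2M^3\sqrt{ws}$.

*Mixed boxes.* Apply Eq. (18) to $d\ge M^2+y\xi\zeta|t|$. The parameter integrals are $8/35$ for $C$ and $64/525$ for $\tilde C$.

Together these estimates give
$$\begin{aligned}
M^3\sqrt{|t|}\,\big(|S_1|,|S_0|,|\tilde S|,|C|,|\tilde C|\big)&\le(0.27,\ 0.23,\ 0.115,\ 0.075,\ 0.040),\\
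M^3\sqrt s\,\big(|F_1|,|F_0|,|\tilde F(t)-\tilde F(u)|\big)&\le\big(0.652,\ 0.131,\ \tfrac2{35}|t-u|/s\big).
\end{aligned}\tag{20}$$

Define $\|\mathcal M\|^2=\int_0^1dz\,|\mathcal M|^2$ with $z=-t/s$, so that $\sigma_{VV}=\|\mathcal M\|^2/(16\pi s)$. Insert Eq. (20) into Eqs. (13) and (14) and use the triangle inequality. In units of $|\mathcal X|s^{3/2}/M^3$, the contributions are at most:

| helicities | both $aa$ terms | both $bb$ terms | each $ab$ term |
|---|---|---|---|
| opposite | $0.156+0.23$ | $0.351$ | $0.044$ |
| equal | $0.163+0.163$ | $0.021$ | $0.057$ |

Hence, **for every transverse helicity and every value of $s/M^2$,**
$$\|\mathcal M\|\le|\mathcal X|\frac{s^{3/2}}{M^3}\Big[0.39\,c_{aa}+0.36\,|c[b_1b_2]|+0.06\big(|c[a_1b_2]|+|c[a_2b_1]|\big)\Big],\tag{21}$$
where $c_{aa}$ is the larger of $|c[a_1a_2]|$ and $|c[a_2a_1]|$. For $W^+W^-\to l_L\bar l_L$ only one ordering occurs, and the bracket improves to $0.23\,g^2/2$.

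*Longitudinal bosons.* Integration by parts, followed by $x=1/(1+r)$, gives
$$f_S=\frac s{M^2}\int_0^1dw\,w\bar w\int_0^\infty\frac{(2+r)\,dr}{2(1+r)^3}\,\frac r{r+1-w\bar ws/M^2}.$$
On the negative imaginary $r$ axis the last fraction has modulus at most one. Thus $|f_S|\le\frac16(\frac\pi4+\frac12)s/M^2$.

For $f_F$, use $|J(r)|\le\pi+\max(0,-\ln r)$. If $s,M^2\ge s_0$ and $\Lambda_0=\ln(M^2/s_0)$, this gives $|f_F|\le(\pi+\frac13+\Lambda_0)s/(3M^2)$. With $g^2=0.43$ and $g'^2=0.13$, both chiralities obey
$$\sigma_{00}=\frac{|\mathcal X\mathcal K|^2}{24\pi s},\qquad|\mathcal K|\le0.022\,(4.3+\Lambda_0)\frac s{M^2}.\tag{22}$$

## V. Feasibility study for LHC

The proton collision is treated in the leading-logarithmic effective vector boson approximation [12]. The beam energy is $E_{pp}=14$ TeV in total, and $\sqrt{s_0}=500$ GeV is the dilepton mass cut of Ref. [4]. A quark with coupling $g_q$ emits a boson with energy fraction $z$ according to
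$$f_T=\frac{g_q^2}{8\pi^2}\frac{1+\bar z^2}z\,L,\qquad f_L=\frac{g_q^2}{4\pi^2}\frac{\bar z}z,$$
averaged over quark chiralities.

The logarithm is set to $L=9$, which corresponds to jet transverse momenta up to the kinematic limit of 7 TeV. Photons receive an additional $L'=3.1$ from $20\ {\rm GeV}<p_T<m_Z$.

The bounds (21) and (22) are pure powers of $s=x_1x_2E_{pp}^2$, where $x_{1,2}$ now denote boson momentum fractions. The parton integrals therefore factorize into the moments $m_n=\sum_q\int dx\,x^n(q+\bar q)$. The rounded-up values $m_1=0.6$ and $m_2=0.1$ are taken as inputs. The longitudinal and transverse bounds scale as $m_1^2$ and $m_2^2$, respectively.

For transverse bosons each proton supplies a factor $P=7m_2/(96\pi^2)$ and a coupling weight. For neutral bosons absorbed by a loop field $f$, this weight, including $\gamma$–$Z$ interference, is at most
$$\omega_f=\max_q\Big\{\frac L2\sum_{q_L,q_R}\big(g^2T^3_qT^3_f+g'^2Y_qY_f\big)^2+L'e^4Q_q^2Q_f^2\Big\}.$$
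With $e^2=0.10$, it is below 0.066 for $\Phi^0$ and $\nu_L$, 0.050 for $e_R$, and 0.086 for $\Phi^\pm$ and $l_L$. For $W$ bosons of both charges the weight is $g^4L/8\simeq0.208$, and at most half of the pairs have opposite charge.

Now apply the triangle inequality to Eq. (21) in the flux-weighted mean square. The coefficients in Eq. (21) sum to 0.87. Counting both lepton charge assignments,
$$\sigma_T\le\frac{|\mathcal X|^2E_{pp}^4P^2}{8\pi M^6}\,\mathcal W,\qquad
\begin{aligned}\mathcal W_L&=(0.87\times0.066)^2+\tfrac12(0.23\times0.208)^2,\\ \mathcal W_R&=(0.87\times2\times0.086)^2+\tfrac12(0.87\times0.208)^2 .\end{aligned}\tag{23}$$

Longitudinal $W$ bosons carry a total momentum fraction $g^2m_1/(32\pi^2)$. Adding their contribution from Eq. (22), and writing $\tilde M=M/{\rm TeV}\ge0.5$, gives
$$\boxed{\ \frac{\sigma}{\rm fb}\le\frac{5.8\times10^{-5}|X^L_{ij}|^2+5.1\times10^{-4}|X^R_{ij}|^2}{\tilde M^6}+1.4\times10^{-8}\,(4.3+\Lambda_0)^2\,\frac{|X^L_{ij}|^2+|X^R_{ij}|^2}{\tilde M^4}\ }\tag{24}$$

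Table I evaluates this bound at the benchmark (2).

| $M$ [TeV] | 0.5 | 1 | 2 | 5 |
|---|---|---|---|---|
| $e\mu$, Ref. [4], $m_{ll}>200$ GeV | 0.226 | 0.226 | 0.226 | 0.226 |
| $e\mu$, Eq. (24) | $2.7\times10^{-2}$ | $4.2\times10^{-4}$ | $6.8\times10^{-6}$ | $4.0\times10^{-8}$ |
| $e\tau$ or $\mu\tau$, Eq. (24) | $1.7\times10^{-3}$ | $2.7\times10^{-5}$ | $4.3\times10^{-7}$ | $2.5\times10^{-9}$ |

*Table I. Cross sections in fb. The last two rows are upper bounds for $m_{ll}>500$ GeV, before any efficiency.*

After its full selection with $m_{ll}>500$ GeV, Ref. [4] expects 13 $e\mu$ events in 3000 fb$^{-1}$, corresponding to $4.3\times10^{-3}$ fb. Even with unit efficiency, the bound is smaller by factors of about 10, 600 and $10^5$ at $M=1$, 2 and 5 TeV.

The couplings can be eliminated in favor of data. The general one-loop dipole formulas [13], applied to the same loop, give
$$\frac{{\rm Br}_{l_j\to l_i\gamma}}{{\rm Br}_{l_j\to l_i\nu\bar\nu}}=\frac{\alpha\,\big(4|X^L_{ij}|^2+|X^R_{ij}|^2\big)}{768\pi G_F^2M^4}.\tag{25}$$
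It is assumed here that other dipole contributions, such as Barr–Zee diagrams [14] or terms from the $H$–$A$ splitting, do not cancel this one.

The limits of sec. I then require $|X^L|^2/\tilde M^4$ to be below $1.7\times10^{-6}$ for $e\mu$, 2.1 for $e\tau$ and 2.72 for $\mu\tau$. For perturbative couplings, $|X^L_{ij}|\le4\pi$, the number of left-handed pairs produced per flavor channel in 3000 fb$^{-1}$ satisfies
$$N\le\frac{0.48}{\tilde M^2}+0.01<2\qquad\text{for all }M\ge500\ {\rm GeV}.\tag{26}$$
In the $e\mu$ channel, $N<2\times10^{-6}$. For comparison, the backgrounds estimated in Ref. [4] are 11 to 53 events. For right-handed pairs, which that benchmark does not produce, the bound is weaker: $N\le17/\tilde M^2+0.03$.

## VI. Discussion and conclusion

The cancellation of the plateau holds for the full $2\to4$ process with finite boson masses. The amplitudes (13)–(16) and the bounds (21) and (22) hold at leading power in $m_W$, for arbitrary $s/M^2$ and arbitrary flavor structure.

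The LHC numbers also rely on the effective vector boson approximation and the stated moments. Equation (26) further assumes no cancellation in the radiative decay. At very large $M$, the neglected mixed transverse–longitudinal terms can compete with the small longitudinal term in Eq. (24). They still obey the decoupling law of sec. III A.

Equations (13)–(15) were derived without specifying the gauge representations. They therefore apply to any heavy scalar with a chiral Yukawa coupling to massless fermions, and contributions from several scalar multiplets add.

The same loop also induces Drell–Yan production, which is not counted in Eq. (24). Its partonic cross section is $|\mathcal X|^2\sum_{q_L,q_R}|\mathcal K_q|^2/(144\pi s)$, where $\mathcal K_q$ is $\mathcal K$ with the charges of $G^+$ replaced by those of the quark. That channel has no suppression from the boson flux and is the more natural nonresonant probe of $X_{ij}$.

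In conclusion, the mass-independent LHC reach proposed for one-loop LFV in vector boson fusion does not survive once all diagrams are included. The remaining signal is given by the finite integrals above. Under the stated assumptions, it is too small to be observed at HL-LHC in the left-handed scenario for which it was proposed.
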